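\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Hyp}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Zam}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathfrak{C}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\mes}{mes}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The Bourgain--Kontorovich theorem\\ without the ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 Frolenkov and Kan proved, without spectral theory, that the
denominators of continued fractions over a finite alphabet of Hausdorff
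dimension greater than $0.9405\ldots$ form a positive proportion of the
integers. We give a short self-contained proof, valid for every dimension
greater than $4/5$. It needs neither Kloosterman sums nor the ensemble of
Bourgain and Kontorovich, and a single estimate covers the whole circle.
One additional lemma lowers the threshold to $3-\sqrt5=0.7639\ldots$.

Bibliography: 14 titles.
\end{abstract}

\section{Introduction}

Fix a finite alphabet $\A\subset\N$ with at least two letters. Write
$\R_\A$ for the set of finite continued fractions
$[d_1,\ldots,d_k]=1/(d_1+1/(d_2+\cdots+1/d_k))$ with all $d_j\in\A$, and
$\E_\A$ for the set of infinite ones. Denote the Hausdorff dimension of
$\E_\A$ by $\delta_\A$, and put
$$
\D_\A(N)=\left\{d\le N\Bigm| b/d\in\R_\A\text{ for some $b$ coprime to $d$}\right\}.
$$

\begin{Hyp}[Zaremba \cite{Zaremba}]
There is an $A$ such that, for $\A=\{1,\ldots,A\}$, the equality
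$\#\D_\A(N)=N$ holds for all $N\in\N$.
\end{Hyp}

Bourgain and Kontorovich \cite{BK} showed that
\begin{equation}\label{result}
\#\D_\A(N)\gg N\qquad(N\to\infty)
\end{equation}
whenever $\delta_\A>307/312$. Their proof uses the spectral theory of
automorphic forms. Frolenkov and Kan, building on their paper \cite{FK0},
replaced it by estimates of Kloosterman sums and obtained the following.

\begin{Th}[Frolenkov and Kan \cite{FK}]\label{old}
The bound \eqref{result} holds if
$\delta_\A>1-\frac1{9+\sqrt{61}}=0.9405\ldots$.
\end{Th}

Elementary arguments later lowered the threshold to $5/6$ \cite{FK2} and
to $4/5$ \cite{K3}. Further work of Kan \cite{K4,K5,K6} brought it to
$0.7748\ldots$, the smallest value we know of. In 2026 Zhang \cite{Zhang},
following Shkredov \cite{Shkredov}, announced a proof of Zaremba's
conjecture through expansion in $SL_2(\Z/q\Z)$. That method needs a large
$A$ and does not give Theorem \ref{old}.

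The proofs in \cite{BK,FK0,FK,FK2,K3,K4,K5} estimate an exponential sum
over an \emph{ensemble}. This is a product of about $\log\log N$ sets of
matrices, whose norms, lengths and expanding directions are adjusted so that
the errors in the norm of a product do not accumulate. The construction is
long, and even the most economical of these proofs, such as \cite{FK2,K3},
depend on it. Our purpose is to give a short proof of the next theorem,
which contains Theorem \ref{old}. The statement is that of \cite{K3}.

\begin{Th}\label{main}
The bound \eqref{result} holds if $\delta_\A>4/5$.
\end{Th}

\begin{Zam}
The proof assumes only Dirichlet's approximation theorem and textbook facts
about continued fractions. Three changes make it short.
\begin{enumerate}
\item We sum over \emph{all} words, with a smooth weight on the continuant.
A word can then be cut at any scale. The two pieces are coupled only through
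the weight, and this costs a constant factor (Lemma \ref{mean}). So no
ensemble is needed.
\item The counting problem is reduced to the spacing of fractions
(Lemma \ref{vectors}). This takes the place of the spectral estimate in
\cite{BK}, of the Kloosterman sums in \cite{FK}, and of the fourfold
factorization in \cite{K3}.
\item The points of the circle are sorted by one parameter, and the mean
square is bounded directly by duality. This removes the division into
regions in \cite{FK}, and also Konyagin's lemma, which is used in
\cite{FK,K3} to pass from first to second moments.
\end{enumerate}
\end{Zam}

\begin{Zam}
The general plan remains that of \cite{BK}: take a second moment, write the
continuant as a scalar product, apply the Cauchy--Schwarz inequality while
extending one variable to $\Z^2$, and use the fact that very close rational
points coincide. The saving $R^{-\delta}$ in Lemma \ref{coincidences}
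corresponds to the one obtained for the ensemble in \cite{K3}. The end of
the proof of Lemma \ref{mean} is the usual argument for the double large
sieve \cite{BI}.
\end{Zam}

The proof of Theorem \ref{main} occupies
\S\S\ref{notation}--\ref{hensley}. It does not use \S\ref{further}, where
one more lemma gives a result that appears to be new.

\begin{Th}\label{extra}
The bound \eqref{result} holds if $\delta_\A>3-\sqrt5=0.7639\ldots$.
\end{Th}

\begin{Zam}
The numerical values of $\delta_\A$ for $\{1,2,3,4,5\}$ and $\{1,2,3,5\}$
are about $0.837$ and $0.771$ (see \cite{Jenkinson}). The first alphabet
falls under Theorem \ref{main} and the second under Theorem \ref{extra}.
\end{Zam}

\section{Notation}\label{notation}

Let $A=\max\A$. Constants in $O$, $\ll$ and $\asymp$ depend only on $\A$.
We write $e(x)=\exp(2\pi ix)$, and $\mes$ is Lebesgue measure. For
$v,v'\in\rr^2$ put
$$
|v|=\max\{|v_1|,|v_2|\},\qquad \|v\|=\min_{m\in\Z^2}|v-m|,\qquad
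v\wedge v'=v_1v_2'-v_2v_1',
$$
so that $|v\wedge v'|\le2|v||v'|$. An integer vector is \emph{primitive} if
its coordinates are coprime.

A \emph{word} is a finite sequence $D$ of letters of $\A$, and
$\overleftarrow D$ is its reversal. If $[D]=b/d$ in lowest terms, we put
$w(D)=(b,d)$ and call $\langle D\rangle=d=|w(D)|$ the \emph{continuant} of
$D$. For the empty word, $w(D)=(0,1)$. We use three classical facts.
\begin{itemize}
\item A rational number equals $[D]$ for at most two words $D$.
\item A finite or infinite continued fraction beginning with $D$ lies within
$\langle D\rangle^{-2}$ of $[D]$.
\item One has $\langle\overleftarrow D\rangle=\langle D\rangle$, and the
concatenation of $D$ and $B$ satisfies
\begin{equation}\label{concat}
\langle D,B\rangle=w(\overleftarrow D)\cdot w(B),\qquad
\langle D\rangle\langle B\rangle\le\langle D,B\rangle\le
2\langle D\rangle\langle B\rangle .
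\end{equation}
\end{itemize}

For $x\ge1$ let $F(x)$ be the number of words with continuant at most $x$.
Let $P(x)$ be the set of words whose continuant exceeds $x$ while the
continuants of their proper prefixes do not. Every word with continuant
greater than $x$ has exactly one prefix in $P(x)$, and by \eqref{concat}
\begin{equation}\label{stop}
x<\langle D\rangle\le2Ax\qquad\text{for }D\in P(x).
\end{equation}
In \S\ref{hensley} we deduce from these facts alone that there is a number
$\delta$ with $\delta_\A\le\delta\le1$ and
\begin{equation}\label{growth}
F(x)\asymp\#P(x)\asymp x^{2\delta}\qquad(x\ge1).
\end{equation}
From now on $\delta$ denotes this number.

\section{Separated fractions}

The first lemma is a form of the well-known regularity of the set $\E_\A$.

\begin{Le}\label{fractions}
Let $\rho>0$ and $H\ge1$. Let $Z$ be a set of fractions $[D]$ such that the
distance between any two of them lies in $[\rho,H\rho]$. Then
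$\#Z\ll H^\delta$.
\end{Le}

\begin{proof}
Since $Z\subset[0,1]$, we may assume that $\rho\le1$ and, after decreasing
$H$, that $H\rho\le1$. Choose one word $D$ for each element of $Z$. For
$x\ge1$ let $D_x$ be the longest prefix of $D$ with continuant at most $x$.
Either $D_x=D$ or $\langle D_x\rangle>x/(2A)$, and in both cases
\begin{equation}\label{prefix}
\bigl|[D]-[D_x]\bigr|\le4A^2x^{-2}.
\end{equation}
Take $x=(H\rho)^{-1/2}$ and $y=3A\rho^{-1/2}$. By \eqref{prefix} we have
$|[D]-[D_y]|<\rho/2$, so $D_y$ determines $D$. The fractions $[D_x]$ lie in
an interval of length $O(x^{-2})$ and have denominators at most $x$, so
$D_x$ takes $O(1)$ values. Finally $D_y=(D_x,B)$, where $B$ is empty or
$\langle B\rangle\le y/\langle D_x\rangle\le2Ay/x=6A^2\sqrt H$. Hence
$\#Z\ll F(6A^2\sqrt H)\ll H^\delta$.
\end{proof}

For $Y\ge1$ define
\begin{equation}\label{defV}
V=V(Y)=\left\{w(B)\Bigm|\frac{Y}{32A^2}\le\langle B\rangle\le Y\right\}.
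\end{equation}
This set consists of $O(Y^{2\delta})$ primitive vectors $v$ with
$v_2=|v|\asymp Y$.

\begin{Le}\label{vectors}
Let $t$ be a primitive vector, $q\in\N$ and $H\ge1$. There are
$O(H^\delta)$ vectors $v\in V$ such that
$$
q\mid t\wedge v,\qquad |t\wedge v|\le qH|t|/Y.
$$
\end{Le}

\begin{proof}
Let $v\ne v'$ be two such vectors. The right side of the identity
$$
(v\wedge v')\,t=(t\wedge v')\,v-(t\wedge v)\,v'
$$
is divisible by $q$ and has norm at most $2qH|t|$. Since $t$ is primitive
and $v\wedge v'\ne0$, we get $q\le|v\wedge v'|\le2qH$. So the distance
between the fractions $v_1/v_2$ and $v_1'/v_2'$ is at least $q/Y^2$ and is
$O(Hq/Y^2)$. Now apply Lemma \ref{fractions}.
\end{proof}

\section{Counting coincidences}

Let $N$ be a large power of $16$. For $\theta\in[0,1)$ take the least
$q\in\N$ such that
$$
q\theta=a+\beta,\qquad a\in\Z,\qquad|\beta|\le N^{-1/2}.
$$
Then $\gcd(a,q)=1$, and $q\le N^{1/2}$ by Dirichlet's theorem. The numbers
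attached in this way to $\theta'$ are written $a',q',\beta'$. The interval
$[0,1)$ is the disjoint union of the sets
$$
E_R=\left\{\theta\in[0,1)\Bigm|R/2<\max\{q,N|\beta|\}\le R\right\},
\qquad R=1,2,4,\ldots,N^{1/2}.
$$
Throughout, $X$ is an integer with $1\le X\le4N^{3/4}$, and $Y=N/X$,
$V=V(Y)$. Thus $Y^2/R\ge1/16$, and
\begin{equation}\label{sizes}
q\le R,\qquad|\beta v|\le R/X\qquad\text{for }\theta\in E_R,\ v\in V.
\end{equation}
The quantity to be estimated is
$$
M(R,X)=\sup_{\theta\in E_R}\ \sum_{v,v'\in V}
\mes\left\{\theta'\in E_R\Bigm|\|\theta v-\theta'v'\|\le1/X\right\}.
$$

\begin{Le}\label{coincidences}
If $X=4\min\{R^2,N^{3/4}\}$, then $M(R,X)\ll N^{-1}Y^{4\delta}R^{-\delta}$.
\end{Le}

\begin{proof}
Fix $\theta\in E_R$ and $v\in V$. Suppose that $\theta'\in E_R$ and
$v'\in V$ satisfy
\begin{equation}\label{close}
\theta v-\theta'v'=m+\varepsilon,\qquad m\in\Z^2,\quad|\varepsilon|\le1/X.
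\end{equation}
Put $z=av-qm\in\Z^2$. Multiplying \eqref{close} by $q$ and using
\eqref{sizes}, we obtain
\begin{equation}\label{z}
z=q\theta'v'+\eta,\qquad\text{where }\eta=q\varepsilon-\beta v,\quad
|\eta|\le2R/X.
\end{equation}
We claim that $z$ is parallel to $v'$. If $X=4R^2$, then the integer vector
$q'z-qa'v'=q\beta'v'+q'\eta$ has norm at most $3R^2/X<1$, so it vanishes.
If $X=4N^{3/4}$, then the integer $z\wedge v'=\eta\wedge v'$ has absolute
value at most $4RY/X<1$, so it vanishes. This proves the claim. As $v'$ is
primitive, $z=jv'$ with $j\in\Z$. Therefore
\begin{equation}\label{two}
av\equiv jv'\pmod q,\qquad \beta\,(v\wedge v')=q\,(\varepsilon\wedge v').
\end{equation}

The congruence gives $q\mid v\wedge v'$. The equality gives
$N|\beta|\,|v\wedge v'|\le2qY^2$, while $q|v\wedge v'|\le2qY^2$ holds
trivially. Since $\theta\in E_R$, it follows that
\begin{equation}\label{wedge}
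|v\wedge v'|\le4qY^2/R.
\end{equation}
By Lemma \ref{vectors} with $t=v$ and $H=128A^2Y^2/R$, there are
$O(Y^{2\delta}R^{-\delta})$ possibilities for $v'$.

Given $v'$, the congruence in \eqref{two} determines $j$ modulo $q$. The
second coordinate of \eqref{z} reads
$$
\theta'=\frac jq+\frac{\beta v_2}{qv_2'}-\frac{\varepsilon_2}{v_2'},
$$
and the last term is $O(1/N)$. So $\theta'$ is confined to a set of measure
$O(1/N)$. Summing over $v'$ and over the $O(Y^{2\delta})$ vectors $v$ gives
the result.
\end{proof}

\section{Estimates of the integrals of $|S_N(\theta)|^2$}

Fix a smooth function $\psi:\rr\to[0,1]$ which equals $1$ on
$[\frac1{4A},\frac12]$ and vanishes outside $[\frac1{8A},1]$. Define
$$
S_N(\theta)=\sum_D\psi\left(\frac{\langle D\rangle}N\right)
e(\theta\langle D\rangle),
$$
where $D$ runs over all words.

\begin{Le}\label{mean}
For all $R$ and $X$ as above,
$$
I:=\int_{E_R}|S_N(\theta)|^2d\theta\ll X^{2+2\delta}M(R,X).
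$$
\end{Le}

\begin{proof}
As $N$ is large, $X<N/(8A)$. So a word of nonzero weight is uniquely of the
form $(D,B)$ with $D\in P(X)$, and then $w(B)\in V$ by \eqref{concat} and
\eqref{stop}. Let $\lambda(u)\le2$ be the number of $D\in P(X)$ with
$w(\overleftarrow D)=u$, and let $\mu(v)\le2$ be the number of words $B$
with $w(B)=v$. By \eqref{concat},
$$
S_N(\theta)=\sum_{u\in\Z^2}\lambda(u)\sum_{v\in V}\mu(v)\,
\psi\left(\frac{u\cdot v}N\right)e(\theta\,u\cdot v).
$$
Hence $I=\sum_u\lambda(u)G(u)$, where
$$
G(u)=\sum_{v\in V}\mu(v)\,\psi\left(\frac{u\cdot v}N\right)
\int_{E_R}\overline{S_N(\theta)}\,e(\theta\,u\cdot v)\,d\theta .
$$
Fix a smooth compactly supported function $\varphi\ge0$ on $\rr^2$ which
equals $1$ on $[0,2A]^2$. Then $\varphi(u/X)=1$ whenever $\lambda(u)\ne0$.
Also $\sum_u\lambda(u)^2\ll X^{2\delta}$ by \eqref{growth}. We apply the
Cauchy--Schwarz inequality and open the square:
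\begin{align}\notag
I^2&\ll X^{2\delta}\sum_{u\in\Z^2}\varphi(u/X)|G(u)|^2\\
&\ll X^{2\delta}\sum_{v,v'\in V}\int_{E_R}\int_{E_R}
|S_N(\theta)S_N(\theta')|\,|\Phi_{v,v'}(\theta v-\theta'v')|
\,d\theta\,d\theta',\label{square}
\end{align}
where
$$
\Phi_{v,v'}(\xi)=\sum_{u\in\Z^2}\omega(u)e(u\cdot\xi),\qquad
\omega(u)=\varphi\left(\frac uX\right)\psi\left(\frac{u\cdot v}N\right)
\psi\left(\frac{u\cdot v'}N\right).
$$
The weight $\omega$ is bounded and is nonzero at $O(X^2)$ integer points.
Its third partial derivatives are $O(X^{-3})$, because $|v|,|v'|\le N/X$.
Multiplying $\Phi_{v,v'}(\xi)$ by $(1-e(\xi_i))^3$ replaces $\omega$ by its
third difference in the variable $u_i$, for $i=1,2$. Together with the
trivial estimate, this gives
\begin{equation}\label{kernel}
\Phi_{v,v'}(\xi)\ll X^2(1+X\|\xi\|)^{-3}.
\end{equation}

Cut the torus $\rr^2/\Z^2$ into the squares $Q_n=X^{-1}(n+[0,1)^2)$, where
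$n\in(\Z/X\Z)^2$, and put
$$
s_n=\sum_{v\in V}\int_{\theta\in E_R,\ \theta v\in Q_n}|S_N(\theta)|\,d\theta .
$$
By \eqref{square} and \eqref{kernel},
$$
I^2\ll X^{2+2\delta}\sum_{n,n'}
\frac{s_ns_{n'}}{\left(1+X\|(n-n')/X\|\right)^3}
\ll X^{2+2\delta}\sum_ns_n^2,
$$
since $2s_ns_{n'}\le s_n^2+s_{n'}^2$ and $\sum_{k\in\Z^2}(1+|k|)^{-3}$
converges. Two points of one square are within $1/X$ of each other. So, by
symmetry,
$$
\sum_ns_n^2\le\sum_{v,v'\in V}\
\iint\limits_{\substack{\theta,\theta'\in E_R\\ \|\theta v-\theta'v'\|\le1/X}}
\frac{|S_N(\theta)|^2+|S_N(\theta')|^2}2\,d\theta\,d\theta'\le I\,M(R,X).
$$
Thus $I^2\ll X^{2+2\delta}M(R,X)\,I$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Since $\#\D_\A(N)$ is nondecreasing, it is enough to treat large powers $N$
of $16$. Lemmas \ref{coincidences} and \ref{mean}, with
$X=4\min\{R^2,N^{3/4}\}$, give
\begin{equation}\label{dyadic}
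\int_{E_R}|S_N(\theta)|^2d\theta\ll N^{4\delta-1}X^{2-2\delta}R^{-\delta}
\ll N^{4\delta-1}R^{4-5\delta}.
\end{equation}
Here $\delta\ge\delta_\A>4/5$, so summation over $R=1,2,4,\ldots$ yields
\begin{equation}\label{total}
\int_0^1|S_N(\theta)|^2d\theta\ll N^{4\delta-1}.
\end{equation}
Every word in $P(N/(4A))$ has weight $1$ by \eqref{stop}, so
$S_N(0)\gg N^{2\delta}$. Write $S_N(\theta)=\sum_dr(d)e(d\theta)$, and note
that $r(d)=0$ for $d\notin\D_\A(N)$. By the Cauchy--Schwarz inequality,
Parseval's identity and \eqref{total},
$$
N^{4\delta}\ll S_N(0)^2\le\#\D_\A(N)\sum_dr(d)^2\ll\#\D_\A(N)\,N^{4\delta-1}.
$$
This is \eqref{result}.\qed

\section{Hensley's estimate}\label{hensley}

It remains to justify \eqref{growth}. Hensley \cite{Hensley} proved this
estimate for $\A=\{1,\ldots,A\}$, and general alphabets are treated in
\cite{BK,FK}. We cut words as they are cut in \cite{FK}, and then apply the
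standard argument for almost additive functions directly to $F$.

\begin{Le}
There is a number $\delta\in[\delta_\A,1]$ for which \eqref{growth} holds.
\end{Le}

\begin{proof}
A fraction has at most two expansions, so $F(x)\ll x^2$. Append one letter,
in all possible ways, to the words counted by $F(x)$. We obtain exactly the
nonempty words counted by $F(x)$ and the words of $P(x)$. Hence
$\#P(x)=(\#\A-1)F(x)+1\asymp F(x)$.

Let $x,y\ge1$. Cutting a word after its prefix in $P(x)$, if it has one, we
see from \eqref{concat} that
$$
F(xy)\le F(x)+\#P(x)\,F(y)\ll F(x)F(y).
$$
Conversely, the words $(D,B)$ with $D\in P(x)$ and $\langle B\rangle\le y$
are distinct, so
$$
F(x)F(y)\le\#P(x)\,F(y)\le F(4Axy)\ll F(4A)F(xy)\ll F(xy).
$$
Thus $f(s)=\log F(\exp s)$ satisfies $f(s+s')=f(s)+f(s')+O(1)$ for
$s,s'\ge0$. Consecutive terms of the sequence $2^{-k}f(2^ks)$ therefore
differ by $O(2^{-k})$, and the sequence has a limit $L(s)=f(s)+O(1)$. The
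function $L$ is additive and nondecreasing, so $L(s)=2\delta s$ for some
$\delta$. This proves \eqref{growth}, and $\delta\le1$ because
$F(x)\ll x^2$.

Finally, $\E_\A$ is covered by the $O(x^{2\delta})$ intervals of length
$2x^{-2}$ centred at the points $[D]$, $D\in P(x)$. Letting $x\to\infty$
gives $\delta_\A\le\delta$.
\end{proof}

\begin{Zam}
In \cite{FK} the number $2\delta_\A$ is also defined as the abscissa of
convergence of $\sum_D\langle D\rangle^{-s}$. By \eqref{growth} this
abscissa equals $2\delta$, so our theorems hold with either definition.
\end{Zam}

\section{Proof of Theorem \ref{extra}}\label{further}

The loss $X^{2-2\delta}$ in \eqref{dyadic} decreases with $X$. For smaller
$X$, however, the integer vector $q'z-qa'v'$ from the proof of Lemma
\ref{coincidences} need not vanish. The idea of summing over its possible
values $t$, and the congruence for $t\wedge v$ used below, are due to Kan
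\cite{K4,K5}.

\begin{Le}\label{general}
For all $R$ and all integers $1\le X\le4N^{3/4}$,
$$
M(R,X)\ll N^{-1}Y^{4\delta}R^{-\delta}
\left(1+R^{4-\delta}X^{-2}\log2R\right).
$$
\end{Le}

\begin{proof}
Fix $\theta\in E_R$. To a solution $(v,v',\theta',m)$ of \eqref{close}
attach the \emph{label} $(v,q',b)$, where $b=a'v'+q'm$. Then
\begin{equation}\label{label}
b\equiv a'v'\pmod{q'},\qquad q'\theta v-b=\beta'v'+q'\varepsilon.
\end{equation}

\emph{1. Each label contributes $O(N^{-1}Y^{2\delta}R^{-\delta})$.}
Fix one solution with the given label. Let $v''$ and
$\theta''=(a''+\beta'')/q'$ come from any solution with the same label. By
\eqref{label},
\begin{equation}\label{same}
a''v''\equiv a'v'\pmod{q'},\qquad|\beta''v''-\beta'v'|\le2q'/X.
\end{equation}
Taking wedge products with $v''$ gives $q'\mid v'\wedge v''$ and
$N|\beta'|\,|v'\wedge v''|\le4q'Y^2$. As in \eqref{wedge}, it follows that
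$|v'\wedge v''|\le8q'Y^2/R$. Lemma \ref{vectors} leaves
$O(Y^{2\delta}R^{-\delta})$ possibilities for $v''$. For each of them,
\eqref{same} determines $a''$ modulo $q'$, and $\beta''/q'$ up to $O(1/N)$.
So $\theta''$ lies in a set of measure $O(1/N)$.

\emph{2. Reduction to pairs.}
Put $t=q'av-qb\in\Z^2$. Then $t+q'\beta v=q(q'\theta v-b)$, so
\eqref{label} and \eqref{sizes} give
\begin{equation}\label{t}
t\equiv q'av\pmod q,\qquad|t+q'\beta v|\le2qR/X,\qquad|t|\le T:=3R^2/X.
\end{equation}
We claim that a pair $(v,t)$ arises from $O(1)$ labels. The congruence
determines $q'$ modulo $q$. Moreover, $q'$ lies in an interval of length
$O(q)$. This is clear if $q>R/2$. Otherwise $N|\beta|>R/2$, so
$|\beta v|\gg R/X$, and it follows from the second relation in \eqref{t}.
Since $v,t,q'$ determine $b$, the claim holds.

\emph{3. The number of pairs $(v,t)$.}
There are $O(Y^{2\delta})$ pairs with $t=0$. Otherwise write $t=gt_0$, with
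$t_0$ primitive and $1\le g\le T/|t_0|$, and put $q_0=q/\gcd(q,g)\ge q/g$.
Taking wedge products with $v$ in \eqref{t}, we get
$$
q_0\mid t_0\wedge v,\qquad|t_0\wedge v|\le4q_0RY/X.
$$
Apply Lemma \ref{vectors} with $H=16Y^2T/(R|t_0|)\ge1$. Since $\delta\le1$,
it leaves $O(Y^{2\delta}R^{-\delta}T/|t_0|)$ vectors $v$ for this $t$.
Summing over $g$ and $t_0$, we find that the number of pairs is
$$
\ll Y^{2\delta}+Y^{2\delta}R^{-\delta}\sum_{0<|t_0|\le T}\frac{T^2}{|t_0|^2}
\ll Y^{2\delta}\left(1+R^{4-\delta}X^{-2}\log2R\right).
$$
Multiplying by the bound of step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
If $R^{2-\delta/2}\le N^{3/4}$, use Lemma \ref{general} with
$X=\lceil R^{2-\delta/2}\rceil$. Otherwise $R^2>N^{3/4}$, and we use Lemma
\ref{coincidences} with $X=4N^{3/4}$. In both cases $X\ll R^{2-\delta/2}$
and $M(R,X)\ll N^{-1}Y^{4\delta}R^{-\delta}\log2R$. By Lemma \ref{mean},
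$$
\int_{E_R}|S_N(\theta)|^2d\theta\ll
N^{4\delta-1}X^{2-2\delta}R^{-\delta}\log2R\ll
N^{4\delta-1}R^{\delta^2-6\delta+4}\log2R .
$$
The exponent of $R$ is negative for $3-\sqrt5<\delta\le1$. Hence
\eqref{total} holds, and \eqref{result} follows as in \S\ref{proof}.
\end{proof}

\end{document}
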